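# Statistical mechanics of a macromolecular network crosslinked in equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size and the scattering function of a Gaussian chain of length $N$ whose $M$ permanent crosslinks are drawn from the Deam–Edwards distribution, in dimensions $d=1,2,3$. The results are asymptotically exact and use no replicas. In the collapsed state both quantities are self-averaging, and $R_g^2\simeq\kappa_d\,a^2N/(tM)$. Here $a$ is the Kuhn length, $\kappa_d$ is a moment of the ground state of the cubic Schrödinger equation, and $t$ solves an explicit algebraic equation. In three dimensions an ideal chain keeps its coil size up to a sharp threshold $M_c\propto N^{1/3}$ and then collapses discontinuously. In two dimensions the threshold is proportional to $\log N$. For weak excluded volume we obtain an exact swelling law. For a collapsed three-dimensional network at fixed crosslink concentration and fixed excluded volume we obtain the scattering function, which has length scale $N^{1/3}$.

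## 1. Introduction

The crosslinks of a polymer network form between monomers that happen to be in contact. Their distribution is therefore set by the liquid from which the network is made. Deam and Edwards [1] expressed this by weighting each crosslink configuration with its own partition function. Their ensemble has mostly been studied by replica methods, with variational or saddle point approximations [1,2].

Solf and Vilgis [3] avoided replicas by solving the Gaussian network for each fixed set of crosslinks. They evaluated their formula numerically for uniformly distributed crosslinks. They observed that the scattering function is self-averaging and that $R_g^2=(0.26\pm0.01)a^2N/M$, and they treated excluded volume to second order in density fluctuations. Later numerical work [4,5] supported the $N/M$ law, and Kantor and Kardar [5] gave a lower bound of this order for the squared end-to-end distance. These studies use independent crosslinks, whereas contacts formed by a real chain are strongly correlated [6].

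In this paper we prove self-averaging and compute the limits for the correlated Deam–Edwards ensemble, with and without excluded volume. The $N/M$ law holds with exact constants, but only beyond a collapse threshold that is absent for uniform crosslinks.

The limiting density profile is known from other problems. Ground state equations for globules held together by saturating bonds go back to Lifshitz, Grosberg and Khokhlov [7]. The cubic ground state is also the instanton of large-order perturbation theory [8], and it governs upper deviations of self-intersection local times [9–11]. Park [12] recently proved that Brownian occupation measures conditioned on large intersections converge weakly to such profiles. The large deviation principle that we use as a tool is a variant of these results and rests on [13]. Our contribution is the solution of the quenched network problem, including its thresholds. This needs control of the radius of gyration, which weak convergence does not give.

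Section 2 defines the model. Section 3 derives the central result, equations (10) and (11). Section 4 applies it to ideal networks and treats the coil state. Section 5 includes excluded volume, and section 6 lists what remains open. Two estimates are proved in the appendices.

## 2. Formulation of the model

We use the continuous chain of [1] in $d\le3$ dimensions. Lengths are measured in units of $a/\sqrt d$, and $a$ is restored in the final formulas. The free chain $R(s)$, $0\le s\le N$, is then a standard Brownian motion, with law $\mathbb P$ and expectation $\mathbb E$.

A crosslink is a Gaussian spring of range $\varepsilon$, as in equation (4) of [3]; see also [14]. We fix $z=(\varepsilon/a)^2>0$ and put $p_z(x)=(2\pi z)^{-d/2}e^{-x^2/2z}$. The amount of contact in a conformation is

$$L=\iint_{0<s<s'<N}p_z\big(R(s)-R(s')\big)\,ds\,ds'. \tag{1}$$

Excluded volume of strength $v\ge0$ acts through the same kernel. A network with crosslinks $\mathcal C=\{(s_e,s_e')\}_{e=1}^M$, $s_e<s_e'$, has partition function

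$$Z(\mathcal C)=\mathbb E\Big[e^{-vL}\prod_{e=1}^Mp_z\big(R(s_e)-R(s_e')\big)\Big]. \tag{2}$$

Its thermal average is written $\langle\cdots\rangle_{\mathcal C}$. The Deam–Edwards distribution is

$$P(\mathcal C)=Z(\mathcal C)/\mathcal Z,\qquad \mathcal Z=\mathbb E\big[L^Me^{-vL}\big]. \tag{3}$$

We study the quenched observables

$$S(k,\mathcal C)=\frac1{N^2}\iint\big\langle e^{ik\cdot(R(s)-R(s'))}\big\rangle_{\mathcal C},\qquad R_g^2(\mathcal C)=\frac1{2N^2}\iint\big\langle|R(s)-R(s')|^2\big\rangle_{\mathcal C}, \tag{4}$$

where the integrals run over $(s,s')\in[0,N]^2$.

Let $\mathbb P_M$ be the joint law of the crosslinks and the conformation. Under $\mathbb P_M$ the conformation has density $L^Me^{-vL}/\mathcal Z$ with respect to $\mathbb P$. Given the conformation, the crosslinks are independent with density $p_z(R(s)-R(s'))/L$. Moreover $\langle\cdots\rangle_{\mathcal C}=\mathbb E_M[\,\cdots|\,\mathcal C]$. By Jensen's inequality, if a function of the conformation tends to a constant in $L^p(\mathbb P_M)$, so does its thermal average. This is how we shall prove self-averaging.

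Let $Q$ be the unique positive, radial, decaying solution of $\Delta Q-Q+Q^3=0$ in $\mathbb R^d$ [15]. Define

$$n_d=\int Q^2,\qquad F(q)=\frac1{n_d}\int e^{iq\cdot x}Q^2,\qquad \kappa_d=\frac{\int|x|^2Q^2}{d(4-d)\,n_d}. \tag{5}$$

For $d=1$ we have $Q=\sqrt2\,\mathrm{sech}\,x$ and $\kappa_1=\pi^2/36\approx0.274$. Published numerical values [16] give $n_2\approx11.7$, $\kappa_2\approx0.30$, $n_3\approx18.9$ and $\kappa_3\approx0.36$. No proof depends on these decimals.

Two amounts of contact will compete. A globule of squared size $N/T$ has contacts of order

$$A_T=\tfrac12k_dN^{2-d/2}T^{d/2},\qquad k_d=4(4-d)^{d/2-1}/n_d. \tag{6}$$

The free chain has $\mathbb EL=\int_0^N(N-s)p_{z+s}(0)\,ds$. This is $O(N^{3/2})$ for $d=1$, and

$$\mathbb EL\simeq\frac{N\log N}{2\pi}\quad(d=2),\qquad \mathbb EL\simeq bN,\quad b=(2\pi^3z)^{-1/2}\quad(d=3). \tag{7}$$

The sign $\simeq$ means that the ratio tends to one as $N\to\infty$. The letter $C$ denotes constants independent of $N$, and $\|\cdot\|_m$ is the $L^m$ norm.

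## 3. General formalism

Let $N,M\to\infty$ with $M/N\to0$. Allow $v$ to depend on $N$, and suppose that the limits

$$\gamma=\lim\frac{\mathbb EL}{A_M},\qquad w=\lim\frac{vA_M}{M} \tag{8}$$

exist and are finite. Put

$$g(V)=\log V-wV,\qquad \varphi(t)=g(\gamma+t^{d/2})-\frac d2\,t,\qquad t\ge0. \tag{9}$$

Our central result is the following. *Suppose that $\varphi$ has a unique maximum point $t$, and that $t>0$. Then for every fixed $q$, and in every $L^p$, $p<\infty$, with respect to the distribution (3),*

$$\frac{tM}{a^2N}\,R_g^2(\mathcal C)\to\kappa_d, \tag{10}$$

$$S(q/\ell,\mathcal C)\to F(q)^2,\qquad \ell^2=\frac{a^2N}{d(4-d)\,tM}. \tag{11}$$

*In addition, $M^{-1}\log\mathcal Z-\log A_M\to\varphi(t)$.* The rest of this section gives the proof.

We first rescale the chain to an arbitrary duration $T$. Set

$$W(s)=\sqrt{T/N}\,R(Ns/T),\qquad h=zT/N,\qquad \mu_I=T^{-1}\int_I\delta_{W(s)}\,ds,\qquad \mu=\mu_{[0,T]}.$$

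For a measure $\nu$ write $[\nu]_h=k_d^{-1}\iint p_h(x-y)\,\nu(dx)\nu(dy)$. Then

$$V:=L/A_T=[\mu]_h,\qquad Y:=V-\mathbb EV. \tag{12}$$

We call a sequence $T=T_N$ *admissible* if $T\to\infty$ and $T/N\to0$, and if also $T/\log N\to\infty$ when $d=3$. Under (8) the choice $T=M$ is admissible.

The short-distance part of $V$ may have a large mean, but it fluctuates little. Let $H$ be the integral of $(p_h-p_{h+\tau})(W(s)-W(s'))$ over $0<s<s'<T$. Here $0<\tau\le\infty$ and $p_\infty=0$. In appendix A we show that, for all $T,h>0$ and $m\ge2$,

$$\|H-\mathbb EH\|_m\le T^{2-d/2}\Big[\omega(\tau m/T)\,m^{d/2}+C\delta_{d,3}\sqrt m\,\log(2+T/h)\Big]. \tag{13}$$

The function $\omega$ is bounded and increasing, with $\omega(0+)=0$. For admissible $T$ this gives

$$\big\|[\mu]_h-[\mu]_{h+\tau}-\mathbb E([\mu]_h-[\mu]_{h+\tau})\big\|_{2T}\le C\omega(2\tau)+o(1). \tag{14}$$

Next we use the theorem of Mukherjee and Varadhan [13]. Consider finite or countable collections $\xi=\{\alpha_i\}$ of measures on $\mathbb R^d$, each taken modulo translations, with total mass at most one. These form a compact metric space. For every continuous $f$ vanishing at infinity, the map $\xi\mapsto\sum_i\iint f(x-y)\,\alpha_i(dx)\alpha_i(dy)$ is continuous. In this space $\mu$ obeys a large deviation principle with speed $T$ and rate

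$$I(\xi)=\tfrac12\sum_i\|\nabla\psi_i\|_2^2,\qquad \alpha_i=\psi_i^2\,dx.$$

The rate is infinite unless all $\psi_i\in H^1$.

Put $U(\xi)=k_d^{-1}\sum_i\int\psi_i^4$ and $U_\tau(\xi)=\sum_i[\alpha_i]_\tau$. For $\rho=\psi^2$, the inequalities of Hölder and Sobolev give

$$0\le\int\rho\,(\rho-p_\tau*\rho)\le C\sqrt\tau\,\|\rho\|_3\|\nabla\rho\|_{3/2}\le C\sqrt\tau\,\|\psi\|_{H^1}^4 .$$

Hence $U_\tau\to U$ uniformly on level sets of $I$ as $\tau\to0$.

For fixed $\tau$ and admissible $T$ we have $p_{h+\tau}\to p_\tau$ uniformly and $\mathbb E[\mu]_{h+\tau}\to0$. So (14) and Markov's inequality give, for every $\eta>0$,

$$\lim_{\tau\to0}\limsup_{N\to\infty}T^{-1}\log\mathbb P\big(|Y-U_\tau(\mu)|>\eta\big)=-\infty .$$

These are the hypotheses of the extended contraction principle [17, Theorem 4.2.23]. Therefore $(\mu,Y)$ obeys a large deviation principle with speed $T$. Its rate at $(\xi,y)$ is $I(\xi)$ if $y=U(\xi)$, and is infinite otherwise.

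The sharp Gagliardo–Nirenberg inequality [15] reads

$$\int\psi^4\le k_d\big(\|\nabla\psi\|_2^2/d\big)^{d/2}\|\psi\|_2^{4-d}. \tag{15}$$

Its non-negative optimizers are the multiples, dilates and translates of $Q$. Let $u_i=(\|\nabla\psi_i\|_2^2/d)^{d/4}\|\psi_i\|_2^{2-d/2}$. By (15) and Hölder's inequality,

$$U(\xi)\le\sum_iu_i^2\le\Big(\sum_iu_i\Big)^2\le\big(2I(\xi)/d\big)^{d/2}. \tag{16}$$

Equality with $U=t^{d/2}>0$ requires a single component, of mass one, which optimizes (15). Since $\|\nabla Q\|_2^2=d\,n_d/(4-d)$, this component is the probability density

$$\rho_t(x)\propto Q\big(\sqrt{(4-d)t}\;x\big)^2 .$$

In particular, for every admissible $T$,

$$\mathbb P(L-\mathbb EL\ge A_T)=\mathbb P(Y\ge1)=e^{-dT/2+o(T)}. \tag{17}$$

Now take $T=M$. We have $L^Me^{-vL}=A_M^M\,e^{Mg_N(V)}$, where $g_N$ is $g$ with $w$ replaced by $vA_M/M$. Also $e^{Mg_N(V)}\le V^M$, and $\|V\|_{2M}\le C$ by (14) with $\tau=\infty$. This is the moment condition for Varadhan's lemma [17, section 4.3]; the singularity of $g$ at $V=0$ is handled by truncating $g$ from below. Thus

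$$M^{-1}\log\mathcal Z-\log A_M\to\sup_\xi\{g(\gamma+U(\xi))-I(\xi)\}=\varphi(t).$$

By (16) the only maximizer is $\xi=\{\rho_t\}$. Apply the upper bound of Varadhan's lemma to the complement of a neighbourhood of this maximizer. It follows that under $\mathbb P_M$

$$(\mu,V)\to(\rho_t,V_*),\qquad V_*=\gamma+t^{d/2},$$

with exponentially small error probabilities. The same estimates give

$$\|d\mathbb P_M/d\mathbb P\|_2\le e^{CM} \tag{18}$$

for the law of the conformation.

Since $\rho_t$ has mass one, the law of $x-y$ under $\mu\otimes\mu$ converges weakly, in probability, to its law under $\rho_t\otimes\rho_t$. Testing with $e^{ik\cdot(x-y)}$ proves (11).

The radius of gyration needs more. A small fraction of the chain, invisible in the weak limit, could dominate the second moment. In appendix B we exclude this by proving that, for every $p<\infty$,

$$\limsup_{N\to\infty}\ \sup_{0\le s,s'\le M}\mathbb E_M|W(s)-W(s')|^p<\infty. \tag{19}$$

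Hence $\frac12\iint|x-y|^2\mu(dx)\mu(dy)$ converges in every $L^p$ to $\int|x|^2\rho_t=d\kappa_d/t$. Undoing the rescaling proves (10).

## 4. Non-interacting random networks

For $v=0$ each network is Gaussian. Let $\Gamma_{ef}$ be the length of the overlap of the loops $[s_e,s_e']$ and $[s_f,s_f']$. Let $u_e$ be the overlap of loop $e$ with $[s,s']$. Then $P(\mathcal C)\propto\det(z+\Gamma)^{-d/2}$, and

$$\langle|R(s)-R(s')|^2\rangle_{\mathcal C}=a^2r(s,s'),\qquad r(s,s')=|s-s'|-u^{\mathsf T}(z+\Gamma)^{-1}u. \tag{20}$$

This is the continuous form of the exact solution in [3,4]. The function $r$ is the effective resistance when each crosslink has resistance $z$ [5].

With $w=0$, the stationary points of (9) satisfy

$$\gamma=t^{d/2-1}(1-t). \tag{21}$$

For $d=1$ we always have $\gamma=0$, so $t=1$. Thus for all $1\ll M\ll N$,

$$R_g^2\simeq\frac{\pi^2}{36}\,\frac{a^2N}M,\qquad S(q/\ell,\mathcal C)\to\Big(\frac{\pi q/2}{\sinh(\pi q/2)}\Big)^2. \tag{22}$$

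For $d=2,3$ the inequality $\varphi(t)>\varphi(0)$ holds for some $t$ exactly when

$$\gamma<\gamma_c:=\sup_{t>0}\frac{t^{d/2}}{e^{dt/2}-1}. \tag{23}$$

The maximum point is then unique, and it is the largest root of (21). Define $M_c$ by $\mathbb EL/A_{M_c}=\gamma_c$.

For $d=2$ we have $\gamma_c=1$ and $t=1-\gamma$. Hence, when $\liminf M/M_c>1$ and $M\ll N$,

$$R_g^2\simeq\kappa_2\frac{a^2N}{M-M_c},\qquad M_c\simeq\frac{n_2}{4\pi}\log N\approx0.93\log N. \tag{24}$$

For $d=3$ the supremum in (23) is attained at the positive root $t_c\approx0.583$ of $1-t=e^{-3t/2}$. So $\gamma_c=\sqrt{t_c}\,(1-t_c)\approx0.318$. When $\liminf M/M_c>1$ and $M\ll N$,

$$R_g^2\simeq\kappa_3\frac{a^2N}{tM},\qquad \sqrt t\,(1-t)=\gamma_c\Big(\frac{M_c}M\Big)^{3/2},\qquad M_c\simeq\Big(\frac{n_3b}{2\gamma_c}\Big)^{2/3}N^{1/3}. \tag{25}$$

Here $t$ is the root above $t_c$, and $M_c\approx2.4\,(N/z)^{1/3}$. In both dimensions $t\to1$ for $M\gg M_c$.

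The number $t$ is the fraction of crosslinks that close long loops. To see this, cut the chain into $2^j$ equal pieces $I$. Given the conformation, a crosslink has both ends in one piece with probability $\sum_I[\mu_I]_h/V$. The numerator has free mean $\gamma+o(1)$. By (A3), its deviation from the mean has $L^{2M}$ norm at most $C2^{-j/2}+o(1)$. By (18) the numerator is therefore $\gamma+O(2^{-j/2})+o(1)$ with $\mathbb P_M$-probability tending to one. Letting $N\to\infty$ and then $j\to\infty$, the fraction of short loops tends to $\gamma/V_*=1-t$.

We now turn to the other side of the threshold. *Suppose that $\limsup M/M_c<1$. For $d=3$, in probability, $R_g^2(\mathcal C)\simeq a^2N/6$ and $S(q/\sqrt N,\mathcal C)$ tends to the Debye function of the free chain. For $d=2$, $R_g^2(\mathcal C)$ is of order $N$ in probability, and the conclusions for $d=3$ hold if $M=o(\log N)$.*

Choose $p>1$ and $\eta>0$ with $pM\le(1-\eta)M_c$ for large $N$. We claim that

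$$\mathbb E(L/\mathbb EL)^{pM}\le C. \tag{26}$$

Applying (23) at $t=T/M_c$ gives, for all $T>0$,

$$(1+A_T/\mathbb EL)^{pM}\le e^{(1-\eta)dT/2}.$$

Let $T_0$ be a large integer for $d=2$, and let $T_0=\lceil\log^2N\rceil$ for $d=3$. For large $N$,

$$\mathbb P(L-\mathbb EL\ge A_T)\le e^{-(1-\eta/2)dT/2}\qquad\text{for all }T_0\le T\le\sqrt N.$$

Otherwise there would be an admissible sequence violating (17).

The shells $A_T\le L-\mathbb EL<A_{T+1}$, with integer $T$ in this range, therefore contribute a convergent geometric series to (26). The region below them contributes at most $(1+A_{T_0}/\mathbb EL)^{pM}$, which is bounded by (6) and (7). The region above them contributes at most $(CN)^{pM}e^{-\sqrt N/2}\to0$. This proves (26). Since $\mathcal Z\ge(\mathbb EL)^M$, the density $d\mathbb P_M/d\mathbb P$ is bounded in $L^p$.

Let $G^2$ be the squared radius of gyration of a single conformation. The inequalities of Markov and Hölder give

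$$P\big(R_g^2(\mathcal C)\le xN\big)\le2\,\mathbb P_M(G^2\le2xN)\le C\,\mathbb P(G^2\le2xN)^{1-1/p}.$$

The right side is independent of $N$ and vanishes as $x\to0$. Also $R_g^2\le a^2N/6$ by (20). So $R_g^2$ is of order $N$.

For $d=3$, or for $d=2$ with $M=o(\log N)$, equation (13) gives $M\|L/\mathbb EL-1\|_2\to0$. With (26), this shows that the law of the conformation approaches $\mathbb P$ in total variation.

Let $\Lambda=\sum_e(s_e'-s_e)$ be the total loop length. Its mean, given the conformation, is

$$\frac ML\iint_{s<s'}(s'-s)\,p_z\big(R(s)-R(s')\big)\,ds\,ds'.$$

The integral has free mean $O(N^{3-d/2})$, so $\Lambda=o(N)$ in probability. The parts of the chain that lie in no loop remain free. Hence $|s-s'|-\Lambda\le r(s,s')\le|s-s'|$, and the free-chain limits follow.

The three-dimensional transition is thus discontinuous. Across $M_c$ the fraction of long loops jumps from $0$ to $t_c$, and $R_g^2$ drops from order $N$ to order $N^{2/3}$.

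The springs may be replaced by hard constraints after the network is formed. A unit current through the hard network carries at most one unit through each crosslink. By Thomson's principle the replacement changes $r$ by at most $zM$. It therefore does not affect the limits of $R_g^2$ and $S$ in this section when $M=o(\sqrt N)$.

## 5. Random networks with excluded volume

### 5.1 Weak excluded volume

For $v>0$ the individual networks are no longer Gaussian, but (10) and (11) still apply. Take $\gamma=0$, which means $M\gg M_c$ when $d=2,3$. Then $\varphi$ has a unique maximum, at the root of $t+wt^{d/2}=1$.

The swelling factor $\alpha=R_g(v)/R_g(0)=t^{-1/2}$ therefore obeys

$$\alpha^d-\alpha^{d-2}=w. \tag{27}$$

In three dimensions this reads $\alpha^3-\alpha=2v\sqrt{NM}/n_3$. The scattering function keeps the shape $F^2$, and only its length scale changes.

For $d=2$ the function $\varphi$ is strictly concave for every $\gamma$. Equations (10) and (11) then hold with $t=(1+w)^{-1}-\gamma$ whenever this number is positive.

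### 5.2 Fixed concentration and fixed excluded volume

Let $d=3$, and suppose that

$$M=O(N),\qquad vA_M/M\to\infty,\qquad \liminf\frac{M}{v\,\mathbb EL}>1.$$

Define $T$ by $M/v=\mathbb EL+A_T$. *Then, in every $L^p$, $p<\infty$,*

$$S(q/\ell,\mathcal C)\to F(q)^2,\qquad \ell^2=\frac{a^2N}{3T}. \tag{28}$$

This includes the thermodynamic limit in which $v$ and $c=M/N$ are fixed and $c>vb$. In that case the radius $R_G$ read from the small-$q$ expansion of $F^2$ is given by

$$R_G^2\simeq\kappa_3\,a^2\left[\frac{2N}{n_3\,(c/v-b)}\right]^{2/3}. \tag{29}$$

For the proof, note that the hypotheses give $T\ge N^{1/3}/C$ and $T/M\to0$. So $T$ is admissible, $M\le CT^3$, and $V_0:=\mathbb EV+1$ is bounded. Up to a constant factor, the weight $L^Me^{-vL}$ equals

$$\Phi=e^{-M\chi(V/V_0)}\le1,\qquad \chi(x)=x-1-\log x.$$

For fixed $\eta>0$, the event $|Y-1|>\eta$ has weight at most $e^{-M/C}$, which is negligible at speed $T$. By the large deviation principle and (16), the event that $Y$ is near $1$ while $\mu$ is away from $\rho_1$ has rate strictly above $3/2$. Thus $\mu\to\rho_1$ under $\mathbb P_M$, and (28) follows, once we show that

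$$\mathbb E\Phi\ge e^{-3T/2-o(T)}. \tag{30}$$

The weight $\Phi$ is too narrow for (30) to follow from large deviations alone. Consider the continuous process $[\mu_{[0,s]}]_h+\mathbb E[\mu_{[s,T]}]_h$. It runs from $\mathbb EV$ at $s=0$ to $V$ at $s=T$. Let $s_*$ be the first time it reaches $V_0$. By (17), $s_*\le T$ with probability at least $e^{-3T/2-o(T)}$.

Condition on the path up to $s_*$, and put $\nu=\mu_{[0,s_*]}$. Then $[\nu]_h\le V_0$, and

$$V-V_0=\big([\mu_{[s_*,T]}]_h-\text{its mean}\big)+\frac2{k_3T}\int_{s_*}^T(p_h*\nu)(W(s))\,ds. \tag{31}$$

By (13) the first term has standard deviation $O(T^{-3/2}\log N)=o(1/T)$.

We claim that the integral is at most $\eta$ with probability at least some $c_\eta>0$. To show this, add a drift of speed $u$ during the first $r_1$ units of time after $s_*$. Split the elapsed time $r$ at $r_0$ and $r_1$.

- For $r\le r_0$, use $\|p_r\|_2\le Cr^{-3/4}$ and $\|p_h*\nu\|_2\le C$. This part has mean at most $Cr_0^{1/4}$.
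- For $r_0\le r\le r_1$, integrate the heat kernel along the drift. This part has mean at most $C(r_0,r_1)/u$.
- For $r\ge r_1$, use $\|p_r\|_\infty\le Cr^{-3/2}$. This part has mean at most $Cr_1^{-1/2}$.

Choose $r_0$, $r_1$ and then $u$ so that the total is at most $\eta/2$. With the drift, the event has probability at least $1/2$. The Cameron–Martin density has second moment $e^{u^2r_1}$, so without the drift the probability is at least $c_\eta=\frac14e^{-u^2r_1}$.

Hence $|V-V_0|\le C\eta/T$ with conditional probability at least $c_\eta/2$. On this event $\Phi\ge e^{-CM\eta^2/T^2}\ge e^{-C\eta^2T}$. Since $\eta$ is arbitrary, (30) follows.

## 6. Outlook and conclusion

Several questions are not settled here. In section 5.2 we proved convergence of the scattering function, but not of the second moment in (4). Equation (29) refers only to the limiting scattering curve. We have not treated the window $M\simeq M_c$, or the side $c<vb$ of the thermodynamic limit. We have also assumed that the excluded volume is the same during and after crosslinking.

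We make no claim about uniformly distributed crosslinks. Formally, the weight $\det(z+\Gamma)^{-d/2}$ becomes uniform at $d=0$. The values $0.36$, $0.30$ and $0.274$ for $d=3,2,1$ suggest that the number $0.26$ of [3] continues this sequence, but that is only an extrapolation.

In summary, a chain crosslinked in equilibrium has a self-averaging collapsed state, whose size and scattering function are given by (10) and (11). The crosslink concentration alone does not determine the size. Below $M_c$ the ideal chain remains a coil, and above $M_c$ only the $tM$ crosslinks that close long loops set its size.

## Appendix A

We prove (13) by the dyadic decomposition and the moment method for intersection local times [9,10]. Put $f=p_h-p_{h+\tau}$, so that $0\le\hat f(k)\le\min(1,\tau k^2)^{1/8}$. It suffices to treat even $m$.

For independent Brownian motions $W,W'$ from the origin, let

$$J_n=\int_0^n\!\!\int_0^nf\big(W(s)-W'(s')\big)\,ds\,ds'.$$

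Fourier transformation gives

$$\mathbb EJ_n^m=\int B(k)^2\prod_{i=1}^m\frac{\hat f(k_i)\,dk_i}{(2\pi)^d},\qquad B(k)=\mathbb E\prod_{i=1}^m\int_0^ne^{ik_i\cdot W(s)}ds .$$

Order the times and put $\beta=m/n$. Then

$$0\le B\le e^{m}\sum_\pi\prod_j\big(\beta+|K^\pi_j|^2/2\big)^{-1},\qquad K_j^\pi=\sum_{i\ge j}k_{\pi(i)},$$

where $\pi$ runs over permutations. By Cauchy–Schwarz and symmetry, with $K_{m+1}=0$,

$$\mathbb EJ_n^m\le e^{2m}(m!)^2\int\prod_j\frac{\hat f(K_j-K_{j+1})}{(\beta+K_j^2/2)^2}\,\frac{dK_j}{(2\pi)^d}.$$

Use either $\hat f\le1$ or $|K-K'|^2\le2\beta(1+K^2/\beta)(1+K'^2/\beta)$. The integral then factorizes. It converges because $(1+K^2)^{-7/4}$ is integrable for $d\le3$. We obtain

$$\|J_n\|_m\le Cn^{2-d/2}m^{d/2}\min(1,\tau m/n)^{1/8}. \tag{A1}$$

Next let $X_1,\dots,X_D$ be independent, identically distributed and centred. Suppose that $\|X_1\|_j\le\sigma j^{\nu}$ for all $j\ge2$, with $1\le\nu\le3/2$. Then

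$$\Big\|\sum_iX_i\Big\|_m\le C\sigma\big(m^\nu+\sqrt{mD}\big). \tag{A2}$$

Bounds of this type are known [18], and the proof is short. Expand the $m$-th power. A non-zero term involves $u\le m/2$ variables, with exponents $m_i\ge2$. Including its multinomial coefficient, it is at most

$$(e\sigma m)^m\Big(\prod_im_i^{m_i}\Big)^{\nu-1},\qquad\text{and}\qquad\prod_im_i^{m_i}\le4^mm^{m-2u}.$$

There are at most $2^m$ choices of exponents, and $\binom Du\le e^{2m}(D/m)^u$ choices of variables. So the terms with given $u$ total at most $(C\sigma)^m(m^\nu)^{m-2u}(mD)^u$. This proves (A2).

Bisecting $[0,T]$ repeatedly gives $H=\sum_{j\ge1}H_j$. Here $H_j$ collects the pairs $(s,s')$ first separated at step $j$. It is a sum of $2^{j-1}$ independent copies of $J_n$, with $n=2^{-j}T$.

Apply (A2) for $d=2,3$, and Minkowski's inequality for $d=1$. When $d=3$ and $n<h$, use the trivial bound $|J_n|\le Cn^{1/2}(n/h)^{3/2}$ in place of (A1). The result is

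$$\|H_j-\mathbb EH_j\|_m\le CT^{2-d/2}\Big[2^{-j/2}m^{d/2}+\delta_{d,3}\sqrt m\,\min(1,n/h)^{3/2}\Big]. \tag{A3}$$

Sum (A3) over $j>j_0$. For $j\le j_0$, use Minkowski's inequality and the last factor of (A1). This gives (13) with

$$\omega(x)=\inf_{j_0\ge0}\big(C_{j_0}x^{1/8}+C2^{-j_0/2}\big),\qquad C_0=0.$$

## Appendix B

We prove (19) by a Peierls argument. A long excursion from the core makes few contacts beyond its own short loops. Removing it and dilating the rest of the chain therefore increases the weight exponentially.

Take $T=M$ and write $V_I=[\mu_I]_h$. Stationarity of $\varphi$ gives

$$\theta:=g'(V_*)=t^{1-d/2}>0.$$

We use the following properties of the form $[\nu]_h$:

- Its square root is a norm, and it increases with the positive measure $\nu$.
- It is decreasing and convex in $h$, by Fourier transformation.
- For positive $\nu$ and $u\ge1$, we have $[\nu]_{h/u}\le u^{d/2}[\nu]_h$.
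- We have $\|p_h*\nu\|_2^2\le k_d[\nu]_h$.

We choose constants in this order: $\zeta>1$ close to $1$, then $\eta$ small, then $\delta\le\eta$ small, then $K\ge1/\eta$ large. The symbol $o_\eta$ denotes a quantity that is arbitrarily small for small $\eta$ and all sufficiently large $N$.

**Step 1: a typical event.** Fix $s<M$, and let $D=[s-\delta M,s+\delta M]\cap[0,M]$. Let $x_s$ be the lexicographically first centre of a closed ball of radius $K/3$ with largest $\mu_{[0,M]\setminus D}$-mass. It depends only on the path outside $D$. Call an integer time $l$ *near* if $|W(l)-x_s|\le2K$.

Let $\mathcal G_s$ be the event that the following four conditions hold.

1. $|V-V_*|\le\eta$ and $V_D\le\eta$.
2. If $d=3$, then $V-[\mu]_{\zeta h}\ge(1-\zeta^{-1/2})\gamma-\eta$.
3. The ball $B(x_s,K)$ has $\mu$-mass at least $1-\delta/4$.
4. Each of $[s-\delta M,s]$ and $(s,s+\delta M]$ that lies inside $[0,M]$ contains a near time.

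We claim that $\mathbb P_M(\mathcal G_s^c)\le e^{-M/C}$, uniformly in $s$. By (18) we may discard any event of free probability at most $e^{-BM}$, for a sufficiently large constant $B$.

The first part of condition 1 was shown in section 3. For the second part, $\mathbb EV_D\le2\delta\,\mathbb EV$, and (13) gives $\|V_D-\mathbb EV_D\|_{2M}\le C\sqrt\delta+o(1)$. Condition 2 follows from (14) with $\tau=(\zeta-1)h\to0$, because $b\propto z^{-1/2}$.

By section 3, for large $K$ some ball of radius $K/3$ has mass at least $1-\delta/4$, except with exponentially small probability. This ball meets $B(x_s,K/3)$, since both have more than half the mass. This gives condition 3.

Suppose that condition 3 holds and condition 4 fails. Then at least $\delta M/2$ unit time blocks in $D$ start outside $B(x_s,2K)$ and enter $B(x_s,K)$. Each of them oscillates by more than $K$. The blocks have independent increments, so this has free probability at most $e^{-BM}$ for large $K$.

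**Step 2: one block.** Let $\nu$ be a measure with mass at most one and $[\nu]_h\le V_*+1$. For a Brownian path on $[0,1]$ started at $x$, put

$$X=X'+X'',\qquad X'=\frac2{k_d}\int_0^1(p_h*\nu)(W(r))\,dr,\qquad X''=MV_{[0,1]}.$$

Thus $X/M$ is the increase of $[\nu]_h$ when the block is added. For each fixed $p>0$ we claim

$$\mathbb E_x[e^{pX};X''\le M]\le C, \tag{B1}$$

$$\mathbb E_x[e^{pX};X''\le M]\le e^{p\gamma+o_\eta}\quad\text{if }\nu(B(x,K))\le\eta, \tag{B2}$$

$$p_1(y-x)\,\mathbb E_{x\to y}[e^{pX};X''\le M]\le C. \tag{B3}$$

Here $\mathbb E_{x\to y}$ refers to the Brownian bridge.

Since $\|p_r\|_2=Cr^{-d/4}$, the part of $X'$ up to time $r_0$ has mean at most $Cr_0^{1-d/4}$, uniformly in $x$. Khasminskii's lemma states that an additive functional with mean at most $1/2$ from every starting point has exponential moment at most $2$. Applying it on short time intervals bounds every exponential moment of $X'$.

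Under the hypothesis of (B2),

$$\mathbb E_xX'\le C\Big(r_0^{1-d/4}+\eta r_0^{-d/2}+\sup_{r\le2,\,|y|\ge K}p_r(y)\Big).$$

This is $o_\eta$ for $r_0=\eta^{1/d}$. Together with the bounded exponential moments, it gives $\mathbb E_xe^{2pX'}=1+o_\eta$.

For the second part, $\mathbb EX''\le\mathbb EV=\gamma+o(1)$. Equation (13) for unit duration gives

$$\|X''-\mathbb EX''\|_m\le CM^{-1}\big(m^{3/2}+\delta_{d,3}\sqrt m\log N\big).$$

Fix any $B\ge2$ and take $m=By$. For large $N$, Markov's inequality gives $\mathbb P(X''-\mathbb EX''>y)\le e^{-By}$ for all $1\le y\le M$. The variance of $X''$ tends to zero. Hence $\mathbb E[e^{2pX''};X''\le M]\le e^{2p\gamma+o(1)}$. Cauchy–Schwarz now gives (B1) and (B2).

Finally, $X$ is at most twice the sum of the corresponding quantities for the two half blocks. Each half of the bridge has density at most $p_{1/2}(0)/p_1(y-x)$ with respect to a free motion from its endpoint. Cauchy–Schwarz and the half-block version of (B1) give (B3). The same comparison gives $p_1(y-x)\,\mathbb E_{x\to y}X\le C$.

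**Step 3: the weight of an excursion.** On $\mathcal G_s$ let $i$ be the last near time up to $s$, and let $j$ be the first near time after $s$. Suppose for now that both exist. Then $[i,j]\subset D$. Let $\mathcal G_{ij}$ be the part of $\mathcal G_s$ with given $i$ and $j$, and put

$$\lambda=j-i,\qquad O=[0,M]\setminus[i,j],\qquad \Delta=W(j)-W(i).$$

Apply the triangle inequality to the non-negative quadratic forms $[\cdot]_h$ and $[\cdot]_h-[\cdot]_{\zeta h}$. On $\mathcal G_{ij}$ it gives

$$|\Delta|\le4K,\qquad V_O=V_*+o_\eta,\qquad V_O-[\mu_O]_{\zeta h}\ge(1-\zeta^{-1/2})\gamma-o_\eta, \tag{B4}$$

the last inequality being needed only for $d=3$.

Add the blocks $[l,l+1]$, $i\le l<j$, to $O$ one at a time. This gives $M(V-V_O)=\sum_lX_l$, where $X_l$ is as in step 2 with $\nu=\mu_{O\cup[i,l]}$. By concavity,

$$Mg_N(V)\le Mg_N(V_O)+(\theta+o_\eta)\sum_lX_l .$$

Condition on the path in $O$. This fixes $x_s$, and the rest of the path is a bridge. On $\mathcal G_{ij}$ every block satisfies the hypotheses of step 2. By condition 3, the blocks with $l>i$ also satisfy the hypothesis of (B2).

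Use (B3) for the last block, (B1) for the first, and (B2) for all others. The Markov property gives

$$p_\lambda(\Delta)\,\mathbb E\big[e^{2(\theta+o_\eta)\sum_lX_l};\mathcal G_{ij}\,\big|\,O\big]\le Ce^{2\lambda(\theta\gamma+o_\eta)}.$$

The bridge moments of $|W(s)-W(i)|^{2p}$ are at most $C\lambda^p$. So Cauchy–Schwarz yields

$$\mathbb E\big[e^{Mg_N(V)}|W(s)-W(i)|^p;\mathcal G_{ij}\big]\le C\lambda^{p/2}e^{\lambda(\theta\gamma+o_\eta)}\,\Xi, \tag{B5}$$

where

$$\Xi=\int d\Delta\ \mathbb E\big[e^{Mg_N(V_O)};\ \text{(B4) holds}\big].$$

The last expectation is over two independent Brownian pieces, of durations $i$ and $M-j$, separated by the gap $\Delta$.

**Step 4: dilation.** Stretch the two pieces in time by the factor $u=(M-1)/(M-\lambda)\le1+3\delta$. Stretch space, including the gap, by $\sqrt u$. The pieces remain Brownian, their total duration becomes $M-1$, and $V_O$ becomes

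$$V_O'=u^{2-d/2}[\mu_O]_{h/u}\le u^2V_O=V_*+o_\eta .$$

We claim that

$$V_O'-V_O\ge\frac{\lambda-1}M\Big(\gamma+\frac{t^{d/2}}4\Big). \tag{B6}$$

Note that $u-1\ge(\lambda-1)/M$. For $d\le2$, (B6) follows from $V_O'\ge uV_O$. For $d=3$, convexity in $h$ gives

$$[\mu_O]_{h/u}-V_O\ge\Big(1-\frac1u\Big)\frac{V_O-[\mu_O]_{\zeta h}}{\zeta-1}.$$

With (B4) we find

$$V_O'-V_O\ge(u-1)\Big(\frac{V_*}2+\gamma\,\frac{1-\zeta^{-1/2}}{\zeta-1}-o_\eta\Big).$$

The coefficient of $\gamma$ tends to $1/2$ as $\zeta\to1$. Since $V_*=\gamma+t^{3/2}$, this proves (B6).

Close the gap with a bridge of unit duration, which produces a path of duration $M$. The factor $p_1(\sqrt u\,\Delta)$ is bounded below. The bridge increases $V_O'$ by $O(1/M)$ in mean, and hence by at most $\eta$ with probability at least $1/2$. On the relevant range $g_N'\ge\theta-o_\eta>0$. Therefore

$$\mathbb Ee^{Mg_N(V)}\ge C^{-1}\,\Xi\,\exp\Big[(\lambda-1)(\theta-o_\eta)\Big(\gamma+\frac{t^{d/2}}4\Big)\Big].$$

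Divide (B5) by this bound and use $\theta t^{d/2}=t$. For small $\eta$,

$$\mathbb E_M\big[|W(s)-W(i)|^p;\mathcal G_{ij}\big]\le C\lambda^{p/2}e^{-t\lambda/8}. \tag{B7}$$

If there is no near time after $s$, put $j=M$. Condition 4 again gives $[i,j]\subset D$. The excursion is now a free motion from $W(i)$. Steps 3 and 4 apply without the integral over $\Delta$, with a free unit block in place of the unit bridge. If there is no near time up to $s$, put $i=0$ and read the excursion backwards from $W(j)$. The two cases cannot occur together, because $\delta<1/2$.

**Step 5: summation.** There are at most $\lambda$ pairs $(i,j)$ for each $\lambda$. Summing (B7) gives $\mathbb E_M[|W(s)-x_s|^p;\mathcal G_s]\le C$.

On $\mathcal G_s\cap\mathcal G_{s'}$ the balls $B(x_s,K)$ and $B(x_{s'},K)$ intersect, so $|x_s-x_{s'}|\le2K$. This bounds the contribution of that event to (19).

Finally, (18) and the Gaussian tails under $\mathbb P$ give $\mathbb E_M|W(s)-W(s')|^{2p}\le CM^{2p}$. By Cauchy–Schwarz, the complement of $\mathcal G_s\cap\mathcal G_{s'}$ contributes at most $CM^pe^{-M/C}$. This proves (19).
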